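# The order of Landau-type transitions of quantum correlations in XXZ dimers, chains and lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal measurement angle for quantum discord or one-way work deficit can leave a constant value either continuously or by a jump. Both behaviors have been found numerically in the XXZ dimer. We determine analytically when each is possible and extend the results to infinite lattices. At nonzero magnetization, the work deficit of the thermal dimer has first-order transitions if and only if $J_z<-|J|$. Jumps are absent for $J_z\ge-J$, $J>0$, for any two equally magnetized spins on any graph. They are also absent, at any anisotropy, for nearest neighbors in translation-invariant, axially symmetric states of $\mathbb Z^D$. The infinite easy-plane chain has a variable-angle phase of the deficit at every temperature, which answers a question of Yurischev. We also show that discord has no such phase in easy-plane ferromagnets on any graph, but has one in the infinite easy-axis ferromagnetic chain.

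## I. Introduction

Quantum discord and one-way work deficit are defined by minimizing an entropy over local measurements. For Bell-diagonal states the minimizer switches between fixed axes [2], which produces the known sudden changes [3]. General X states also admit an intermediate optimal angle $\vartheta\in(0,\pi/2)$ [4–6]. For the deficit, the entropy can even have two interior extrema [7].

Yurischev [1] described the entry into the variable-angle phase by Landau's theory, with $\vartheta$ as the order parameter. In the thermal XXZ dimer he found a continuous transition of the deficit at $J_z/|J|=-0.9$, a first-order one at $-1.5$, and a continuous transition of discord at $1.02$. These results, like the phase diagrams of Ref. [8], are numerical.

For extended systems, Ciliberti, Canosa and Rossignoli found that a field rotates the optimal measurement for the deficit in XX and XY chains, but not the one for discord [9,10]. For the infinite XXZ chain in a field, Ref. [1] quotes the numerically supported conclusion of Ref. [11] that discord has no variable-angle region. It leaves the same question for the deficit open.

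This paper proves a global criterion for the order of the transitions. Its main ingredient is a curvature inequality for the post-measurement entropy, valid on three explicit sets of states. We show that reduced states of lattice models lie in these sets, so no solution of the lattice model is needed.

Section II fixes notation. Section III derives the constraints on lattice states and an integral formula for the entropy. The deficit is treated in Sec. IV and discord in Sec. V. Section VI concludes.

## II. Preliminaries

Two equally magnetized spins in a state invariant under rotations about $z$ have the density matrix

$$\rho=\begin{pmatrix}a&0&0&0\\0&b&v&0\\0&v&b&0\\0&0&0&d\end{pmatrix},\qquad s=a-d,\quad c=2v,\quad c_3=1-4b. \tag{1}$$

Local unitaries make $v\ge0$ and $s\ge0$. Unless stated otherwise $\rho$ has full rank, as thermal states do.

A projective measurement of one spin at polar angle $\theta\in[0,\pi/2]$ gives a state with eigenvalues [1]

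$$\tfrac14\Big[1+\sigma s\cos\theta\pm\sqrt{(s+\sigma c_3\cos\theta)^2+c^2\sin^2\theta}\Big],\qquad\sigma=\pm1. \tag{2}$$

Let $\tilde S$ be its entropy, and let $\bar S$ be $\tilde S$ minus the entropy of the outcome $\sigma$. The deficit and discord are

$$\Delta=\min_\theta\tilde S-S(\rho),\qquad Q=\min_\theta\bar S-S(\rho)+S(\rho_B).$$

We call a transition first order if the optimal angle $\vartheta$ jumps. We write $w=\sin^2\theta$, and subscripts $w$ denote derivatives.

We will use an elementary *sign rule*. Let $f\ge0$ to the left of $\tau_*$ and $f\le0$ to the right. If $W\le W(\tau_*)$ on the left and $W\ge W(\tau_*)$ on the right, then $\int Wf\le W(\tau_*)\int f$. The inequality is strict if $W$ is strictly increasing and $f\not\equiv0$. Integrals without limits run over $0\le\tau\le1$.

## III. Hamiltonian and entropy functions

### A. Two-spin states of the lattice model

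On a graph with edges $\langle ij\rangle$, consider Gibbs states at temperature $T$ of

$$H=-\frac12\sum_{\langle ij\rangle}\big[J(\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y)+J_z\sigma_i^z\sigma_j^z\big]-\frac B2\sum_i\sigma_i^z, \tag{3}$$

and their thermodynamic limits. We take $J>0$ and $B\ge0$. On a bipartite graph the sign of $J$ is immaterial. A single edge gives the dimer of Ref. [1]. For a general pair of sites, the two entries $b$ in Eq. (1) become $b_1$ and $b_2$.

**Proposition 1.**

(a) If $|J_z|\le J$, then for any two sites of any graph the numbers $\sqrt{ad}$, $\sqrt{b_1b_2}$, $v$ satisfy the triangle inequalities.

(b) If $J_z\ge J$, then $\langle\sigma_i^z\sigma_j^z\rangle\ge0$ for any two sites.

(c) In any state of spins on $\mathbb Z^D$ invariant under translations and rotations about $z$, nearest neighbors satisfy $c\le(2/\pi)\cos(\pi s/2)$.

*Proof.* (a) We use the contraction method from quantum Lee–Yang theory [12], in the half-plane form familiar from exclusion processes [13]. Recent developments of this method are in Ref. [14].

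A polynomial is *stable* if it has no zero with all variables in the open upper half-plane. Products, positive rescalings, identification of variables, differentiation, setting a variable to zero, and limits all give stable polynomials or zero [15]. A nonzero quadratic form with nonnegative coefficients is stable exactly when it has one positive eigenvalue [16].

Label basis states by the sets $U$ of up spins, and associate with an operator $O$ the polynomial

$$F_O=\sum_{U,U'}O_{UU'}\prod_{i\in U}x_i\prod_{j\notin U'}y_j.$$

To *contract* two variables, set both equal to $t$ and take the coefficient of $t$. This preserves stability. The trace over site $i$ is the contraction of $x_i$ with $y_i$. The polynomial of $OO'$ is obtained from $F_O(x,y)F_{O'}(x',y')$ by contracting each $y_i$ with $x_i'$.

The one-site operator $e^{t\sigma^z}$ gives the stable polynomial $e^tx+e^{-t}y$. The exponential of a bond term gives

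$$u_1(x_1x_2+y_1y_2)+u_2(x_1y_2+x_2y_1)+u_3(x_1y_1+x_2y_2), \tag{4}$$

with $(u_1,u_2,u_3)\propto(e^{tJ_z},\cosh tJ,\sinh tJ)$ and $t>0$. The eigenvalues of this form are proportional to $u_1+u_2+u_3$, $u_1-u_2-u_3$, $u_2-u_1-u_3$ and $u_3-u_1-u_2$. So it is stable exactly when the $u_k$ satisfy the triangle inequalities, which holds for $|J_z|\le J$.

By the Trotter formula, $e^{-H/T}$ and its partial traces have stable polynomials with nonnegative coefficients. A rescaling $x_i\to\lambda_ix_i$, $y_i\to y_i/\lambda_i$ brings the two-site polynomial to the form (4) with $u=(\sqrt{ad},\sqrt{b_1b_2},v)$. The resulting inequalities survive the thermodynamic limit.

(b) In the eigenbasis of the $\sigma_i^x$, with suitable phases, the nonzero off-diagonal entries of $-H$ are $(J_z\pm J)/2$ and $B/2$. Hence both $e^{-H/T}$ and $\sigma_i^z\sigma_j^z$ have nonnegative entries.

(c) Apply the Jordan–Wigner transformation [17] along a lattice line. The one-particle density matrix is a Toeplitz matrix between $0$ and $1$. Its symbol takes values in $[0,1]$, has mean $(1-s)/2$, and has a first Fourier coefficient of modulus $v$. That coefficient is largest for the indicator of an interval, so $v\le\pi^{-1}\sin[\pi(1-s)/2]$. ∎

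### B. An integral formula for the post-measurement entropy

Introduce

$$m=\frac{a+d}{2b},\quad n=\frac{s}{2b},\quad V=\frac vb,\quad\Gamma=\frac{\sqrt{ad}}b=\sqrt{m^2-n^2},$$

$$\alpha=m-1,\quad K=n^2+V^2-\alpha^2,\quad\mu=\frac{Kw}4,\quad\gamma=n\cos\theta.$$

Note that $V\le1$, $c=V/(1+m)$, $s=n/(1+m)$ and $c_3=\alpha/(1+m)$.

For each $\sigma$, the two eigenvalues (2) have sum $b(1+m+\sigma\gamma)$ and product $b^2(m+\sigma\gamma-\mu)$. Let $\bar\rho$ be the post-measurement state and put $\xi=b(1/\tau-1)$. Then

$$\det(\xi+\bar\rho)=\frac{b^4}{\tau^4}\,q,\qquad q=\psi^2-\gamma^2\tau^2,\qquad\psi=1+\alpha\tau-\mu\tau^2,$$

and $\psi>\gamma\tau$ on $[0,1]$. Since the trace of $\bar\rho$ is fixed,

$$\tilde S_w=\int_0^\infty\partial_w\ln\det(\xi+\bar\rho)\,d\xi=b\int\frac{n^2-K\psi/2}{q}\,d\tau. \tag{5}$$

From now on let $s>0$. If $K\le0$, then $\tilde S_w>0$. If $K>0$, set

$$\kappa=\frac{2n^2}K,\qquad\varphi=\psi-\kappa,\qquad p=\kappa(2-\kappa)+2\kappa\alpha\tau-n^2\tau^2.$$

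Then $n^2=\gamma^2+2\kappa\mu$ and $q=\varphi^2+p$. The point of this decomposition is that $p$ does not depend on the measurement angle. Therefore

$$\tilde S_w=-\frac{bK}2N,\qquad N=\int\frac\varphi q\,d\tau, \tag{6}$$

$$\tilde S_{ww}=\frac{bK^2}8M,\qquad M=-\frac{\partial N}{\partial\mu}\Big|_{\alpha,\kappa,n}=\int\tau^2\,\frac{p-\varphi^2}{q^2}\,d\tau. \tag{7}$$

At a stationary point, $\kappa$ is thus the mean of $\psi$ with weight $1/q$. Direct substitution gives

$$V^2=\alpha^2+n^2(2-\kappa)/\kappa, \tag{8}$$

$$(2-\kappa)\,p(1)=\kappa\big[(1+m-\kappa)^2-V^2\big], \tag{9}$$

$$K^2p(1)=n^2\big[V^2-(1-\Gamma)^2\big]\big[(1+\Gamma)^2-V^2\big]. \tag{10}$$

If $m\ge2$, that is $c_3\ge1/3$, then $V\le1$ and $n\le m$ give

$$mK\le mn^2-m^2(m-2)\le2n^2.$$

Hence either $K\le0$ or $\kappa\ge m\ge\psi$, and so

$$c_3\ge1/3\ \Longrightarrow\ \tilde S_w>0\text{ on }[0,1]. \tag{11}$$

## IV. Sudden transitions of the work deficit

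### A. Continuous transitions

**Theorem 1.** Let the state (1) have $s>0$ and satisfy at least one of

$$\text{(I)}\ \ c_3\ge0,\qquad\text{(II)}\ \ b\le v+\sqrt{ad},\qquad\text{(III)}\ \ c\le\frac2\pi\cos\frac{\pi s}2.$$

Then $\tilde S_{ww}>0$ at every $w\in[0,1]$ where $\tilde S_w=0$.

It follows that $\tilde S_w$ has at most one zero and that the optimal angle is unique. With primes denoting $\theta$-derivatives, $\tilde S''(0)=2\tilde S_w(0)$ and $\tilde S''(\pi/2)=-2\tilde S_w(1)$. The local tests used in Ref. [1] therefore decide the global minimum:

- $\vartheta=0$ if and only if $\tilde S''(0)\ge0$.
- $\vartheta=\pi/2$ if and only if $\tilde S''(\pi/2)\ge0$.
- Otherwise $\vartheta$ is the only interior stationary point.

Being unique, $\vartheta$ depends continuously on the state. Let the state depend smoothly on a parameter $\lambda$, and let $\tilde S_w(0)$ have a simple zero at $\lambda_0$. On the variable-angle side, the implicit function theorem gives

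$$\vartheta^2\simeq\frac{|\partial_\lambda\tilde S_w|}{\tilde S_{ww}}|\lambda-\lambda_0|,\qquad\Delta-\Delta_0\simeq-\frac{(\partial_\lambda\tilde S_w)^2}{2\tilde S_{ww}}(\lambda-\lambda_0)^2, \tag{12}$$

where $\Delta_0$ is the branch with $\theta=0$. This is a second-order Landau transition with exponent $1/2$. The same holds at $\theta=\pi/2$. The quartic Landau coefficient is positive on both boundaries, so there are no tricritical points.

To prove Theorem 1 we must show that $N=0$ implies $M>0$. We treat three cases.

**Lemma 1.** If the state has $\alpha\ge0$ and $N=0$, then $\varphi^2<p$ on $[0,1]$.

*Proof.* If $\alpha=\mu=0$, then $\varphi\equiv0$ and $p=q>0$. Otherwise $\psi\le m$ is not constant, so $\zeta=m-\kappa>0$. By Eq. (11), $m<2$. Equations (9) and (8), with $V\le1$ and $n^2\ge2\kappa\mu$, give

$$p(1)\ge\frac{\kappa\zeta(2+\zeta)}{2-\kappa},\qquad2\mu(2-\kappa)\le1. \tag{13}$$

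*Bounds on $\kappa$.* If $\kappa<1$, concavity of $\psi$ gives $\kappa>\psi(1)\ge1-\mu$. Hence $(1-\kappa)(2-\kappa)<1/2$, and $\kappa>0.6$.

Suppose $\kappa\ge1.7$. Then $\varphi\le\tau-0.7$ and $q\le(1+\tau)^2$, so $[0,0.7]$ contributes at most $\ln1.7-0.7<-0.16$ to $N$. On $[0.7,1]$ we have $\varphi\le\zeta$, and concavity of $p$ gives $q\ge p\ge\tau p(1)>7.9\,\zeta$. This interval contributes less than $0.04$, contradicting $N=0$.

Thus $0.6<\kappa<1.7$, and $\varphi(0)^2=(1-\kappa)^2<\kappa(2-\kappa)=p(0)$.

*The bound $\zeta\ge\mu/4$.* The number $\zeta$ is a mean of $\alpha(1-\tau)+\mu\tau^2$. If $\alpha\ge\mu/3$, this function is at least $11\mu/36$.

If $\alpha<\mu/3$, put $\kappa_*=m-\mu/3$. The function $\psi-\kappa_*$ changes sign once, from plus to minus, and has integral $-\alpha/2$. The weight $1/q$ meets the hypothesis of the sign rule at that zero. Hence $\kappa\le\kappa_*$ and $\zeta\ge\mu/3$.

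*The endpoint $\tau=1$.* We have $\zeta(1-\kappa)<\kappa$. This is trivial for $\kappa\ge1$, and for $\kappa<1$ it follows from $\zeta<2-\kappa$ and the bounds above. By Eq. (13), $\zeta^2<p(1)$. Also $\varphi(1)=\zeta-\mu$, and if this is negative then

$$\varphi(1)^2\le\frac{3\mu}4\cdot3\zeta\le\frac{9\zeta}{8(2-\kappa)}<p(1).$$

The functions $\sqrt p+\varphi$ and $\sqrt p-(1-\kappa+\alpha\tau)$ are concave and positive at both ends, hence positive throughout. Since $\varphi\le1-\kappa+\alpha\tau$, the lemma follows. ∎

The next lemma is stated for arbitrary parameter values, because we will deform them.

**Lemma 2.** Let $\alpha<0$, $\mu\ge0$, $\gamma\ge0$, $\kappa>0$ and $n^2=\gamma^2+2\kappa\mu$. Assume $\psi>\gamma\tau$ on $[0,1]$ and $p(1)\ge0$. Then $N=0$ implies $M>0$.

*Proof.* Put

$$f=\varphi/\kappa,\qquad P=p/\kappa^2=1+2f-(\gamma\tau/\kappa)^2,\qquad R=q/\kappa^2=f^2+P.$$

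All three functions decrease, and $f$ is concave with one zero $\tau_0$. Write $y=-f$, $Y=y(1)>0$ and $k=y'(\tau_0)$. From $P(1)\ge0$ we get $Y\le1/2$ and $\gamma<\kappa$.

*Step 1: $f^2<P$ on $[0,\tau_0]$.* Since $P\ge2(Y-y)$, the negative part of $\int f/R$ has modulus at most

$$\frac1k\int_0^Y\frac{y\,dy}{y^2+2(Y-y)}\le\frac1k\int_0^1\frac{x\,dx}{(2-x)^2}=\frac{1-\ln2}k.$$

If $f(0)\ge2$, the positive part is at least

$$\frac1k\int_0^2\frac{f\,df}{(1+f)^2}=\frac{\ln3-2/3}k,$$

which is larger. So $f(0)<2$, and $P>2f\ge f^2$ on $[0,\tau_0]$.

If $Y^2\le P(1)$, the integrand of $M$ is also positive on $[\tau_0,1)$, and we are done. Assume from now on that $Y^2>P(1)$.

*Step 2: $\tau_0>0.58$.* As a function of $\tau^2$, $\psi$ is positive and convex, so $R$ is convex. Let $C(1-r\tau^2)$, with $0<r<1$, agree with $R$ at $\tau_0$ and $1$. It lies below $R$ on $[0,\tau_0]$ and above $R$ on $[\tau_0,1]$. Together with $f\le k(\tau_0-\tau)$ and $N=0$, this gives

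$$\int\frac{\tau_0-\tau}{1-r\tau^2}\,d\tau\ge0.$$

Thus $\tau_0$ is at least the mean of $\tau$ with weight $(1-r\tau^2)^{-1}$. This mean increases with $r$ and exceeds $1/2$. Moreover,

$$\frac{1-r}{1-r\tau_0^2}=\frac{R(1)}{R(\tau_0)}\le\frac{Y^2+P(1)}{2Y+P(1)}\le\frac{2Y}{2+Y}\le\frac25.$$

With $\tau_0\ge1/2$ this yields $r\ge2/3$. Therefore

$$\tau_0\ge\frac{(3/4)\ln3}{\sqrt{3/2}\,\operatorname{artanh}\sqrt{2/3}}>0.58.$$

*Step 3: the integral over $[\tau_0,1]$.* Define $\chi$ by $\tan\chi=y/\sqrt P$. It increases from $0$ to a value in $(\pi/4,\pi/2]$. With $\nu=-P'/2\ge y'>0$,

$$\frac{P-y^2}{R^2}\,d\tau=\frac{\cos2\chi\,d\chi}{y'\sqrt P+\nu\tan\chi}.$$

The inequality $P\le1-2y$ implies $\sqrt P\le\sec\chi-\tan\chi$. Hence the denominator lies between $\nu\tan\chi$ and $\nu\sec\chi$. Since $\nu$ is affine in $\tau$ with nonnegative coefficients, $\tau_0^2\le\tau^2\nu(1)/\nu\le1$. Using Steps 1 and 2,

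$$\kappa^2\nu(1)M\ge\tau_0^2\int_0^{\pi/4}\!\cos2\chi\cos\chi\,d\chi+\int_{\pi/4}^{\pi/2}\!\cos2\chi\cot\chi\,d\chi=\frac{\sqrt2}3\tau_0^2-\frac{1-\ln2}2.$$

The right side exceeds $0.158-0.154>0$. ∎

**Lemma 3.** If the state has $\alpha<0$, $p(1)<0$ and $N=0$, then it violates (III).

*Proof.* Here $\kappa<1$. Equation (9) shows that $\delta=\kappa-m$ is positive and that $V>1-\delta$. The condition $p(1)<0$ reads

$$n^2>E:=m^2-\delta^2=\kappa(\kappa-2\delta).$$

*Deformation.* Fix $\alpha$ and $\kappa$, and regard $N$ as a function of $\mu$ and $\gamma^2$. Then

$$\partial_{\gamma^2}N=\int\frac{\tau^2}q\,\frac\varphi q\,d\tau,\qquad\partial_\mu N=\int\Big(\frac{2\tau^2\psi}q\,\frac\varphi q-\frac{\tau^2}q\Big)d\tau.$$

Both $\tau^2/q$ and $\tau^2\psi/q$ increase. By the sign rule, both derivatives are negative wherever $N=0$. Lowering $\mu$ and $\gamma^2$ therefore preserves $N\ge0$.

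If $E\le0$, lower both to zero. Then $N\ge0$ and $\kappa\ge2m$ give $\ln(1/m)\ge2(1-m)$, so $m<0.21$. By Eq. (8), the original state has $c\ge(1-m)/(1+m)>2/\pi$, and (III) fails.

If $E>0$, lower them until $\gamma^2+2\kappa\mu=E$, so that $p(1)=0$. Then lower $\mu$ to zero with this sum fixed. Along this second path $q>0$, because $p>0$ on $[0,1)$ and $\varphi(1)=-\delta-\mu\ne0$. Lemma 2 and Eq. (7) show that $N\ge0$ is again preserved.

*The end of the path.* There $q=(1-\tau+x^2\tau)(1-\tau+y^2\tau)$, where $x,y=(m\pm\sqrt E)^{1/2}$. Thus $xy=\delta$ and $(x+y)^2=2\kappa$. With $\ell(t)=\ln t/(t-1)$,

$$N=\frac{\ell(x^2)+\ell(y^2)}2-\kappa\,\frac{\ln(x^2/y^2)}{x^2-y^2}.$$

The inequality $N\ge0$ rearranges to

$$\frac{\ln x}{\sinh\ln x}\,(2-\kappa-\sqrt E)\ge\frac{\ln y}{\sinh\ln y}\,(2-\kappa+\sqrt E).$$

The function $\ln(\sinh t/t)-t^2/6$ decreases with $|t|$, and $|\ln y|>|\ln x|$. Taking logarithms gives

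$$\frac16\ln\frac xy\,\ln\frac1\delta\ge\frac{2\sqrt E}{2-\kappa}=\frac{x^2-y^2}{2-\kappa}.$$

Apply Lazarević's inequality $\sinh t/t\ge\cosh^{1/3}t$ [18] at $t=\frac12\ln(x/y)$. We obtain

$$(2-\kappa)\ln(1/\delta)\ge12\,\delta^{1/3}(\kappa/2)^{2/3}.$$

Since $\ln(1/\delta)\le\frac3{2e}\delta^{-2/3}$ and $(2-\kappa)\kappa^{1/3}$ is largest at $\kappa=1/2$,

$$\kappa\delta\le\frac{3\cdot2^{1/3}}{16e}<0.087. \tag{14}$$

*Comparison with (III).* Suppose the original state satisfies (III). As $s<1/2$, we have $\sin(\pi s/2)\ge\sqrt2\,s$, so $\pi^2V^2/4+2n^2\le(1+m)^2$. Insert $V>1-\delta$, $n^2>E$ and $m=\kappa-\delta$, and use $\pi^2/4-1>1.467$:

$$1.467(1-\delta)^2+(1-\kappa)^2<1+2\kappa\delta<1.174.$$

This forces $\delta>0.105$, while $\kappa>2\delta$ and Eq. (14) force $\delta<0.209$. By the Cauchy–Schwarz inequality and Eq. (14),

$$1.467(1-\delta)+0.39\Big(1-\frac{0.087}\delta\Big)<\sqrt{1.174\,(1.467+0.39^2)}<1.379.$$

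The left side is concave in $\delta$ and exceeds $1.379$ at both $\delta=0.105$ and $\delta=0.209$. This is a contradiction. ∎

*Proof of Theorem 1.* A stationary point has $K>0$ and $N=0$. Lemmas 1 and 2 give $M>0$ unless $\alpha<0$ and $p(1)<0$. In that remaining case (I) fails, (II) fails by Eq. (10), and (III) fails by Lemma 3. ∎

### B. Chains and lattices

**Theorem 2.** Let the two spins have equal nonzero magnetization. The optimal angle for the deficit is unique and depends continuously on their state in each of these cases:

(a) any two sites of any graph in the model (3), with $J_z\ge-J$;

(b) nearest neighbors in any state on $\mathbb Z^D$ invariant under translations and rotations about $z$, whatever the Hamiltonian.

Moreover, let $|J_z|<J$ and $T>0$, and consider the dimer or nearest neighbors in the infinite chain. Then $\vartheta=\pi/2$ for small $B$, $\vartheta=0$ for large $B$, and $\vartheta$ passes continuously through every intermediate value.

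*Proof.* Parts (a) and (b) follow from Proposition 1 and Theorem 1.

For the last statement, recall that the Gibbs state of a finite-range chain is unique, and that its pressure and local expectations are analytic in the couplings [19]. An even, convex, analytic, nonconstant function has positive derivative on the positive half-line. Applied to the pressure as a function of $B$, this gives $s>0$ for $B>0$. As $B\to\infty$ we have $s\to1$ and $c_3\ge2s-1$, so $\vartheta=0$ for large $B$ by Eq. (11).

At $B=0$, let $\mathcal P(J_x,J_y,J_z)$ be the pressure of the XYZ model. It is invariant under permutations of its arguments and under changing the signs of two of them. The functions

$$t\mapsto\mathcal P\big(u+t,\,J,\,\pm(u-t)\big),\qquad u=(J\pm J_z)/2,$$

are therefore even, convex, analytic and unbounded. Their derivatives at $t=(J\mp J_z)/2>0$ are positive multiples of $c\mp c_3$. Hence $c>|c_3|$.

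Equation (2) with $s=0$ now gives $\tilde S_w<0$ on $[0,1]$. This persists for small $B$ by Eq. (5). Continuity of $\vartheta$ for $B>0$ completes the proof. ∎

The deficit of the infinite XXZ chain therefore does have a variable-angle phase. For nearest neighbors at nonzero magnetization, no anisotropy produces a first-order transition.

### C. First-order transitions in the dimer

**Theorem 3.** In the dimer with $J\ne0$ and $B>0$, the deficit has a first-order transition if and only if $J_z<-|J|$. In that case, at every sufficiently low temperature, $\vartheta$ jumps from $0$ to an angle in $(0,\pi/2)$ as the field decreases.

*Proof.* Theorem 2 excludes jumps for $J_z\ge-|J|$. Let $J_z<-J<0$. For the dimer,

$$V=\tanh\frac JT,\qquad\Gamma=e^{J_z/T}\operatorname{sech}\frac JT,\qquad m=\Gamma\cosh\frac BT.$$

At fixed small $T$ we use $m\in[1/2,2]$ as the control parameter.

*Location of the minimizers.* As $T\to0$, the state converges uniformly to one with $V=1$, $n=m$ and $\kappa=m$. For this limit Eq. (6) holds when $w>0$, with

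$$\varphi=(1-m)(1-\tau)-\mu\tau^2,\qquad p=m(1-\tau)(2-m+m\tau).$$

If $m\ge1$, then $N<0$, and $\theta=0$ is the only minimizer. If $m<1$, dominated convergence with $|\varphi|/q\le1/(2\sqrt p)$ shows that $N$ has a positive limit as $w\to0$. So $\theta=0$ is not a minimizer.

By compactness, there is $m_-\in(1/2,1)$ with two properties for all small $T$. Every minimizer for $m\in[m_-,2]$ is below $\pi/4$, and $\theta=0$ is not a minimizer at $m_-$.

*Curvature at $w=0$.* The definitions give

$$\delta=\kappa-m=\frac{m(1-V^2)-(2-m)\Gamma^2}K\asymp e^{-2J/T},\qquad\Gamma^2\asymp e^{2(J_z-J)/T},$$

uniformly in $m$. At $w=0$ we have $\int d\tau/q=\ln(a/d)/2n=O(1/T)$. On the interval $1-\tau\le\Gamma^2$ we have $|\varphi|\ge\delta/2$ and $q=O(\Gamma^2)$. Therefore

$$M=\int\frac{\tau^2}q\,d\tau-2\int\frac{\tau^2\varphi^2}{q^2}\,d\tau\le O(1/T)-C\,\frac{\delta^2}{\Gamma^2}$$

with $C>0$. The ratio $\delta^2/\Gamma^2\asymp e^{-2(J+J_z)/T}$ grows exponentially, so $\tilde S_{ww}(0)<0$ for small $T$.

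*The jump.* Let $m_c$ be the supremum of those $m\ge m_-$ for which $\theta=0$ is not a minimizer. By Eq. (11), $m_c\le2$. By continuity, $\theta=0$ is a minimizer at $m_c$. Since $\tilde S_{ww}(0)<0$, this requires $\tilde S_w(0)>0$.

Hence $\tilde S$ increases on a fixed interval $[0,\theta_1]$ for all $m$ near $m_c$. Along a sequence $m\uparrow m_c$ the minimizers lie in $[\theta_1,\pi/4]$, which is the claimed jump. ∎

The deficit examples of Ref. [1], at $J_z/|J|=-0.9$ and $-1.5$, lie on opposite sides of this threshold.

## V. Continuous transitions of quantum discord

Chen *et al.* [5] proved that a measurement in the $xy$ plane is optimal for discord, even among all POVMs, whenever $|\sqrt{ad}-\sqrt{b_1b_2}|\le v$. Combining this with Proposition 1(a) gives the following.

**Theorem 4.** For $|J_z|\le J$, the discord of any two spins on any graph is given by its $\theta=\pi/2$ branch, at all temperatures and fields.

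This confirms the conclusion of Ref. [11] in the easy-plane regime. That conclusion does not extend to all anisotropies.

**Theorem 5.** Consider nearest neighbors in the infinite chain with $J_z>J>0$. Put $h=B/2T$, and let $h_*>0$ solve

$$h_*\coth h_*=J_z^2/J^2. \tag{15}$$

Restrict $h$ to a compact interval in $(0,\infty)$ with $h_*$ in its interior. For all sufficiently large $T$ there are fields $B_0<B_{\pi/2}$, both equal to $2Th_*+O(1)$, with the following properties. The optimal angle for discord is $0$ below $B_0$ and $\pi/2$ above $B_{\pi/2}$, and it varies continuously between them. Both transitions are second order, with exponent $1/2$.

*Proof.* We parametrize the conditional states as in the steering-ellipsoid picture [20]. Let $g=c_3-s^2$, and let $\omega=\sigma\cos\theta/(1+\sigma s\cos\theta)$ with probability $(1+\sigma s\cos\theta)/2$. By Eq. (2), the squared conditional Bloch vector is

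$$\Lambda(\omega)=s^2+c^2+\lambda_1\omega+\lambda_2\omega^2,\qquad\lambda_1=2s(g-c^2),\quad\lambda_2=g^2-c^2(1-s^2).$$

Discord requires maximizing $I=\ln2-\bar S=\langle\Phi(\Lambda)\rangle$, where

$$\Phi(x^2)=\tfrac12\big[(1+x)\ln(1+x)+(1-x)\ln(1-x)\big].$$

The two values of $\omega$ are the roots of $\omega^2+2sX\omega-X$, where $X=\cos^2\theta/(1-s^2\cos^2\theta)$. So all moments are polynomials in $X$. In particular $\langle\omega\rangle=0$, $\langle\omega^2\rangle=X$ and $\langle\omega^3\rangle=-2sX^2$.

Put $\varepsilon=1/T$. By analyticity [19], first-order perturbation theory about independent spins gives

$$s=\tanh h+O(\varepsilon),\quad c=\tfrac12\varepsilon J(1-s^2)+O(\varepsilon^2),\quad g=\tfrac12\varepsilon J_z(1-s^2)^2+O(\varepsilon^2).$$

The $j$th Taylor coefficient $k_j$ of $\Phi(\Lambda(\omega))$ is $O(\varepsilon^j)$. Thus, uniformly together with derivatives in $X$ and $h$,

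$$I=k_0+k_2X-2sk_3X^2+O(\varepsilon^4),$$

$$k_2=\Phi'\lambda_2+\tfrac12\Phi''\lambda_1^2,\qquad k_3=\Phi''\lambda_1\lambda_2+\tfrac16\Phi'''\lambda_1^3,$$

with the derivatives of $\Phi$ taken at $s^2+c^2$. Using $\Phi'(s^2)=\operatorname{artanh}s/2s$ and $\Phi'+2s^2\Phi''=1/[2(1-s^2)]$ at $s^2$, we find

$$\partial_XI=\tfrac18\varepsilon^2(1-s^2)^3\big(J_z^2-J^2h\coth h\big)+O(\varepsilon^3). \tag{16}$$

Outside a window $|h-h_*|=O(\varepsilon)$, the function $I$ is therefore monotone in $X$. The optimal angle is $0$ below the window and $\pi/2$ above it.

Inside the window $k_2=O(\varepsilon^3)$, and eliminating $\lambda_2$ gives

$$k_3=\lambda_1^3\,\frac{\Phi'\Phi'''-3\Phi''^2}{6\Phi'}+O(\varepsilon^4).$$

The numerator is positive. (A related property of $\Phi$ underlies Berry's analysis of qubit channel capacities [21].) Indeed, at $\Lambda=\tanh^2t$,

$$\frac{d}{d\Lambda}\,\Phi'^{-2}=-4\,\frac{\sinh t\cosh t-t}{t^3}.$$

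By its Taylor series, the right side has negative derivative for $t>0$. Hence $(\Phi'^{-2})''=-2(\Phi'\Phi'''-3\Phi''^2)/\Phi'^4$ is negative.

Since $\lambda_1$ is positive and of order $\varepsilon$, we get $\partial_X^2I\le-C\varepsilon^3$ in the window, with $C>0$. So the maximizer is unique. By Eq. (16), $\partial_XI$ has one simple zero in $h$ at each end of the range of $X$. Strict concavity orders these zeros as $B_0<B_{\pi/2}$, and the argument leading to Eq. (12) gives the exponent. ∎

## VI. Conclusions

The order of the Landau-type transitions of the work deficit is governed by three explicit inequalities on the two-spin state. In the thermal dimer they give the exact threshold $J_z=-|J|$ for first-order behavior. On an infinite translation-invariant lattice, the Pauli bound on the hopping amplitude removes the first-order transitions of nearest neighbors altogether. The continuous transitions survive in the easy-plane chain at every temperature. Discord has no variable-angle phase in the easy-plane ferromagnet, but has one in the easy-axis ferromagnetic chain at high temperature.

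We have not treated the deficit of unequally magnetized spins or the easy-axis discord at low temperature. For $D\ge2$, Theorem 2 excludes jumps of the optimal angle only along paths on which the two-spin state itself varies continuously.
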